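\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definitions}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\tens}{\otimes}
\newcommand{\parr}{\mathbin{\bindnasrepma}}
\newcommand{\prep}[1]{{}^{*}{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Prof}{\mathfrak{Prof}_{\V}(\cc,\cc)}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\lbind}{\mathsf{lbind}}
\newcommand{\rbind}{\mathsf{rbind}}
\newcommand{\tPhi}{\widetilde{\Phi}}

\title{On traces and the cyclicity of enriched profunctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

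\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Egger and McCurdy: if $\V$ is a
$\tens$-semicyclic star-autonomous category, then so is the category of
$\V$-profunctors from a small $\V$-category to itself, and the latter is
cyclic whenever $\V$ is. We show that the functor of \emph{traces} on
profunctors is invariant under rotation and is represented by a dualising
object. Both facts are read off from a single equation.
\end{abstract}

\section{Introduction (Overview)} \label{sec:intr}

In a star-autonomous category, an arrow $x\tens y\to d$ into the dualising
object can be transposed in two ways, and so each object has two duals,
$x^*$ and $\prep{x}$. To identify these naturally is to give a rule for
turning arrows $x\tens y\to d$ into arrows $y\tens x\to d$. In a
\emph{cyclic} star-autonomous category, then, arrows into $d$ behave like
traces. In the familiar examples, that is exactly what they are.

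\begin{eg} \label{eg:alg}
Let $A$ be a finite-dimensional algebra over a field. A \emph{trace} on a
finite-dimensional $A$-bimodule $M$ is a linear form $\tau$ with
$\tau(xa)=\tau(ax)$. Traces on $M\tens_A N$ are bilinear forms with
$\omega(x,bya)=\omega(axb,y)$. This condition is symmetric in $M$ and $N$.
It also says that the transpose $N\to M^*$ is a bimodule map. In particular,
traces on $N$ are bimodule maps $N\to A^*$, and $A^*$ is a dualising object.
(Compare \cite[\S2]{FSSW}.)
\end{eg}

\begin{eg}
For $2$-valued profunctors from a poset to itself, irreflexivity plays the
part of a trace. A composite $f\tens g$ is irreflexive just when $g\tens f$
is, and just when $g$ lies in the complement of the reverse of $f$. The
dualising object $\ngeq$ is the largest irreflexive profunctor.
\end{eg}

Rosenthal \cite{Ros} proved that $\Prof$, the category of profunctors from a
small $\V$-category $\cc$ to itself, is star-autonomous when $\V$ is a
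complete symmetric star-autonomous category. Egger and McCurdy
\cite[\S3]{EM} replaced symmetry by the much weaker hypothesis of
\emph{$\tens$-semicyclicity}, and showed that $\Prof$ inherits both this
property and cyclicity. Theirs is the theorem proved here.

The original proof constructs four one-sided actions on the two duals of a
profunctor. To obtain all the associativity laws, it constructs two of these
actions a second time and compares the results. It then constructs par, the
linear distributions, and the units and counits of the dualities, each with
axioms to be checked. Finally, it computes the de Morgan and cancellation
isomorphisms of $\Prof$ in order to verify cyclicity.

Later treatments of special cases go through internal homs. Blute,
Kudzman-Blais and Niefield \cite{BKN} treat modules over quantales and
quantaloids in the setting of biclosed bicategories. The closest later result
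that we know is due to Demirdilek \cite[Corollary~6.3]{Dem}: bimodules over a
monoid in a cyclic $\V$ with equalisers and coequalisers form a
star-autonomous category. It is deduced from a general lifting theorem, which
takes the closed structure of the category of bimodules as an input.

We shall instead carry out the argument of Example~\ref{eg:alg} in $\V$.
Write $\Phi_a$ for the operation which moves a tensor factor $a$ from the
front of the domain of an arrow into $d$ to the back. The equation of that
example becomes
\[ \omega(x,bya)=\Phi_a[\omega(axb,y)]. \]
In section~\ref{sec:prof} we use this equation three times. It describes the
traces on a composite; it is unchanged by rotation; and, when $\omega$ is
evaluation, it \emph{defines} the dual of a profunctor, with both actions at
once. The theorem follows. No internal hom, end, linear distribution or de
Morgan isomorphism of profunctors has to be computed.

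Several ingredients are borrowed. The description of cyclicity by rotation of
arrows into $d$ is that of Blute, Lamarche and Ruet \cite{BLR}, and is called
a pivotal structure by Boyarchenko and Drinfeld \cite{BD}. Its comparison
with the axioms on duals, including the semicyclic case, is due to Egger and
McCurdy \cite[\S2]{EM}. We reprove what we need of it in
section~\ref{sec:axioms}, so that no result of \cite{EM} is assumed. Traces
are dual to zeroth Hochschild homology, whose invariance under rotation is
the model for Ponto's shadows \cite{Pon}, Kaledin's trace functors
\cite{Kal}, and the contratraces of \cite{HKS}; representable contratraces
are studied in \cite{KS}. What we add is the observation that this
invariance needs only $\tens$-semicyclicity, and that the same equation
supplies the whole duality of profunctors.

\begin{rem} \label{rem:standard}
As in \cite{EM}, \emph{star-autonomous} means linearly distributive, with
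tensor $(\tens,e)$ and par $(\parr,d)$, and with chosen duals on both sides.
We suppress the associativity and unit constraints of $\tens$. We use the
standard equivalence between this definition and the one by a dualising
object (see \cite{Barr}, \cite[\S4]{CS}, and, for a full non-symmetric
statement, \cite[Theorem~B]{Dem}), in the following form.
\begin{enumerate}
\item[(i)] In a star-autonomous category $\K$, the evaluations
$\gamma_x:x\tens x^*\to d$ and $\gamma'_x:\prep{x}\tens x\to d$ induce
natural bijections
\[ \K(y,x^*)\cong\K(x\tens y,d)\cong\K(x,\prep{y}), \]
called \emph{transposition}. The cancellation and de Morgan arrows, recalled
below, are invertible. Moreover $\K$ is closed on both sides, so $\tens$
preserves colimits in each variable.
\item[(ii)] Let $d$ be an object of a monoidal category $\K$. Suppose that
each functor $\K(x\tens-,d)$ is represented by an object $x^*$, and that the
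resulting functor $(-)^*:\K\op\to\K$ is an equivalence. Then $\K$ is
star-autonomous, with the given $\tens$, $e$ and $d$.
\end{enumerate}
\end{rem}

\section{Coherence axioms and rotations} \label{sec:axioms}

Throughout this section, $\K$ is a star-autonomous category and
$\varphi_x:x^*\to\prep{x}$ is a natural isomorphism.

An arrow $x\to d$ will be called a \emph{form} on $x$. The
\emph{cancellation} isomorphisms $\eta:x\to\prep{(x^*)}$ and
$\eta:x\to(\prep{x})^*$ are the transposes of $\gamma_x$ and $\gamma'_x$.
Since they are invertible, one transpose of a form on $x\tens y$ is
invertible if and only if the other is; we then call the form
\emph{perfect}. If $\omega$ is a perfect form on $x\tens y$, every form on
$x\tens z$ equals $\omega\circ(\id\tens u)$ for a unique $u:z\to y$. So two
operations on forms on $x\tens z$, natural in $z$, are equal as soon as they
agree at one perfect form.

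By the Yoneda lemma, to give $\varphi$ is to give a natural bijection
\[ \Phi_{x,y}:\K(x\tens y,d)\to\K(y\tens x,d). \]
If $\omega$ has transpose $u:y\to x^*$, then $\Phi\omega$ has transpose
$\varphi_x\circ u:y\to\prep{x}$. In particular,
$\Phi\gamma_x=\gamma'_x\circ(\varphi_x\tens\id)$, and $\Phi\omega$ is perfect
if and only if $\omega$ is.

A form $\beta$ on $y\tens y'$ gives arrows
$\beta^{\triangleright}:y\tens(y'\parr w)\to w$ and
$\beta^{\triangleleft}:(w\parr y)\tens y'\to w$, obtained by distributing,
applying $\beta$, and removing the unit $d$. If also $\alpha$ is a form on
$x\tens x'$, put
\begin{align*}
\rbind(\alpha,\beta)&=\alpha\circ(\id\tens\beta^{\triangleright})
  \;:\;x\tens y\tens(y'\parr x')\to d,\\
\lbind(\alpha,\beta)&=\alpha\circ(\beta^{\triangleleft}\tens\id)
  \;:\;(x\parr y)\tens y'\tens x'\to d.
\end{align*}
The four \emph{de Morgan} isomorphisms $\vartheta$ are the transposes of the
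forms written beside them:
\[
\begin{array}{ll@{\qquad}ll}
y^*\parr x^*\to(x\tens y)^*, & \rbind(\gamma_x,\gamma_y); &
\prep{y}\parr\prep{x}\to\prep{(x\tens y)}, & \lbind(\gamma'_y,\gamma'_x);\\[3pt]
y^*\tens x^*\to(x\parr y)^*, & \lbind(\gamma_x,\gamma_y); &
\prep{y}\tens\prep{x}\to\prep{(x\parr y)}, & \rbind(\gamma'_y,\gamma'_x).
\end{array}
\]

\begin{defs}
Following \cite{EM}, consider the axioms
\begin{align*}
\varphi_{x\tens y}\circ\vartheta&=\vartheta\circ(\varphi_y\parr\varphi_x),
  \tag{T$_2$}\\
\varphi_{x\parr y}\circ\vartheta&=\vartheta\circ(\varphi_y\tens\varphi_x),
  \tag{P$_2$}\\
\varphi_{x^*}\circ(\varphi_x)^*\circ\eta&=\eta. \tag{R}
\end{align*}
We say that $(\K,\varphi)$ is \emph{$\tens$-semicyclic} if (T$_2$) holds,
\emph{quasicyclic} if (R) holds, and \emph{cyclic} if (T$_2$) and (P$_2$)
hold.

Let $T$ be a contravariant set-valued functor on a monoidal category. A
natural bijection $\Phi_{x,y}:T(x\tens y)\to T(y\tens x)$ is
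\emph{involutive} if $\Phi_{y,x}\Phi_{x,y}=\id$. It is a \emph{rotation} if
$\Phi_{x\tens y,z}=\Phi_{y,z\tens x}\Phi_{x,y\tens z}$. We usually record
only the factor being moved, so that this axiom reads
\[ \Phi_{x\tens y}=\Phi_y\Phi_x. \tag{E} \]
For a rotation, $\Phi_e$ is an idempotent bijection, and so $\Phi_e=\id$.
\end{defs}

\begin{lem}[Egger and McCurdy] \label{lem:dict}
Axiom \textup{(T$_2$)} holds if and only if $\Phi$ is a rotation, and
\textup{(R)} holds if and only if $\Phi$ is involutive. Given
\textup{(T$_2$)}, axioms \textup{(R)} and \textup{(P$_2$)} are equivalent.
\end{lem}

\begin{proof}
Let $\Theta_{x,y}:\K(x\tens y,d)\to\K(y\tens x,d)$ be any natural family.
Using naturality, then the linear distributivity axioms
(Lemma~\ref{lem:exchange}), then naturality again, we find
\begin{equation} \label{eq:bind}
\begin{split}
\Theta_y\Theta_x\,\rbind(\alpha,\beta)
 &=\Theta_y[\Theta\alpha\circ(\beta^{\triangleright}\tens\id)]\\
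 &=\Theta_y[\beta\circ(\id\tens(\Theta\alpha)^{\triangleleft})]
  =\lbind(\Theta\beta,\Theta\alpha).
\end{split}
\end{equation}

The transpose of (T$_2$) is
$\Phi_{x\tens y}\,\rbind(\gamma_x,\gamma_y)=\lbind(\Phi\gamma_y,\Phi\gamma_x)$.
By \eqref{eq:bind}, this is (E) at the perfect form
$\rbind(\gamma_x,\gamma_y)$, and so it is equivalent to (E).

The arrow $(\varphi_x)^*\circ\eta$ is the transpose of
$\gamma'_x\circ(\varphi_x\tens\id)=\Phi\gamma_x$. Hence the transpose of (R)
is $\Phi\Phi\gamma_x=\gamma_x$. As $\gamma_x$ is perfect, this is equivalent
to involutivity.

Finally, put $\Psi_{x,y}=\Phi_{y,x}^{-1}$. The transpose of (P$_2$) is
$\Phi\,\lbind(\gamma_x,\gamma_y)=\rbind(\alpha,\beta)$, where
$\alpha=\Phi\gamma_y$ and $\beta=\Phi\gamma_x$. Equivalently,
$\Psi_{y^*\tens x^*}\,\rbind(\alpha,\beta)=\lbind(\Psi\beta,\Psi\alpha)$. The
form $\rbind(\alpha,\beta)$ is perfect, and every object is isomorphic to a
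dual; so, by \eqref{eq:bind}, (P$_2$) says that $\Psi$ is a rotation. Now
let $\Phi$ be a rotation. If it is involutive, then $\Psi=\Phi$ is a
rotation. Conversely, if $\Psi$ is a rotation, then
$\Phi_{y,x}\Phi_{x,y}=\Phi_{x\tens y,e}=\Psi_e^{-1}=\id$.
\end{proof}

\section{Enriched profunctors and traces} \label{sec:prof}

Throughout this section, $\V$ is a $\tens$-semicyclic star-autonomous
category with rotation $\Phi$, and $\cc$ is a small category enriched in
$(\V,\tens,e)$. We write $\PP=\Prof$. The coends which define the tensor
product of $\PP$ are assumed to exist, as they tacitly are in \cite{EM}. No
other limits or colimits are needed.

\begin{thm} \label{thm:main}
The monoidal category $\PP$ is $\tens$-semicyclic star-autonomous. If $\V$
is quasicyclic as well (equivalently, cyclic), then $\PP$ is quasicyclic and
cyclic.
\end{thm}

We first fix notation, and then prove the theorem by three lemmata.

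\begin{rem}
We name arrows of $\V$ by expressions in variables. The letters $a,b$ stand
for tensor factors which are hom-objects of $\cc$, and $x,y,z,\xi$ for
factors which are entries of profunctors; $1$ stands for a unit
$e\to\cc(p,p)$. An expression denotes a composite whose domain is the tensor
product of its variables, \emph{in the order written}. For example,
$\omega(xb,y)$ is $\omega\circ(\mathrm{action}\tens\id)$. Equations are
asserted for all objects of $\cc$ for which they make sense. Only $\Phi$
changes the order of variables. Its naturality,
\[ \Phi[\omega\circ(s\tens t)]=\Phi\omega\circ(t\tens s), \]
says that it commutes with substituting expressions for variables, whether
moved or unmoved. We use this freely.

An object $f$ of $\PP$ is a family of objects $f(p,q)$ of $\V$ with
commuting left and right actions of $\cc$. Equivalently, it has one
two-sided action $\cc(p',p)\tens f(p,q)\tens\cc(q,q')\to f(p',q')$, written
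$axb$, such that
\[ 1x1=x \qquad\text{and}\qquad a(a'xb')b=(aa')x(b'b); \]
the one-sided actions are $ax=ax1$ and $xb=1xb$. An arrow $u:f\to g$, or
\emph{modulation}, is a family $f(p,q)\to g(p,q)$ with $u(axb)=a\,u(x)\,b$.
It is invertible if its entries are.

The tensor product is $(f\tens g)(p,r)=\int^q f(p,q)\tens g(q,r)$; see
\cite{Str}. This means that the coprojections $\langle x,y\rangle$ are
universal subject to $\langle xb,y\rangle=\langle x,by\rangle$. The action is
$a\langle x,y\rangle b=\langle ax,yb\rangle$, and the unit object is
$I=\cc(-,-)$. The associativity constraint identifies
$\langle\langle x,y\rangle,z\rangle$ with
$\langle x,\langle y,z\rangle\rangle$; we write $\langle x,y,z\rangle$ for
either.
\end{rem}

\begin{defs}
A \emph{trace} on a profunctor $h$ is a family of forms $\tau:h(p,p)\to d$
such that $\tau(xa)=\Phi_a[\tau(ax)]$, as forms on $h(p,q)\tens\cc(q,p)$.
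Traces can be precomposed with modulations, and so constitute a functor
$\Tr:\PP\op\to\Set$.

A \emph{pairing} of $f$ with $g$ is a family of forms
$\omega:f(p,q)\tens g(q,p)\to d$ such that
\begin{equation} \label{eq:pair}
\omega(x,bya)=\Phi_a[\omega(axb,y)],
\end{equation}
as forms on $f(p,q)\tens\cc(q,r)\tens g(r,s)\tens\cc(s,p)$.
\end{defs}

\begin{lem} \label{lem:pair}
The formula $\omega(x,y)=\tau\langle x,y\rangle$ gives a bijection, natural
in $f$ and $g$, between traces on $f\tens g$ and pairings of $f$ with $g$.
\end{lem}

\begin{proof}
By the universal property of the coend, arbitrary families $\tau$ correspond
to families $\omega$ with $\omega(x,by)=\omega(xb,y)$. Since $\tens$
preserves coends, the trace condition may be tested on coprojections, where
it reads $\omega(x,ya)=\Phi_a[\omega(ax,y)]$. These two equations are the
cases $a=1$ and $b=1$ of \eqref{eq:pair}. Together they imply it, for
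$\omega(x,bya)=\Phi_a[\omega(ax,by)]=\Phi_a[\omega(axb,y)]$. Naturality is
that of the coprojections.
\end{proof}

\begin{lem} \label{lem:rot}
Applying $\Phi$ to each component of a pairing defines a rotation
$\tPhi_{f,g}:\Tr(f\tens g)\to\Tr(g\tens f)$, which is involutive if $\Phi$
is.
\end{lem}

\begin{proof}
Given any family of forms $\omega$, put $\omega'(y,x)=\Phi_x[\omega(x,y)]$.
Apply the bijection $\Phi_b\Phi_x$ to both sides of \eqref{eq:pair}. Since
$\Phi_b\Phi_x\Phi_a=\Phi_{a\tens x\tens b}$ by (E), the result is
\[ \Phi_b[\omega'(bya,x)]=\omega'(y,axb), \]
which is \eqref{eq:pair} for $\omega'$. So $\omega$ is a pairing if and only
if $\omega'$ is, and $\tPhi_{f,g}$ is a bijection. It is natural because
$\Phi$ is, and involutive if $\Phi$ is.

A trace $\tau$ on a threefold product is determined by the forms
$\tau\langle x,y,z\rangle$, again because $\tens$ preserves coends. So (E)
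for $\tPhi$ follows from
\[
(\tPhi_{f\tens g}\tau)\langle z,x,y\rangle
=\Phi_{x\tens y}[\tau\langle x,y,z\rangle]
=\Phi_y\Phi_x[\tau\langle x,y,z\rangle]
=(\tPhi_g\tPhi_f\tau)\langle z,x,y\rangle. \qedhere
\]
\end{proof}

\begin{lem} \label{lem:dual}
For each profunctor $f$, the objects $f^*(q,p)=f(p,q)^*$ form a profunctor,
and entrywise transposition is a bijection $\PP(g,f^*)\cong\Tr(f\tens g)$,
natural in $g$.
\end{lem}

\begin{proof}
An arrow into $f(p,q)^*$ is specified by its transpose. We may therefore
define the action $b\xi a$ by requiring that evaluation satisfy
\eqref{eq:pair}:
\begin{equation} \label{eq:act}
\gamma(x,b\xi a)=\Phi_a[\gamma(axb,\xi)].
\end{equation}
It is unital because $\Phi_e=\id$. It is associative because, by (E),
\begin{align*}
\gamma(x,b(b'\xi a')a)
&=\Phi_a\Phi_{a'}[\gamma(a'(axb)b',\xi)]\\
&=\Phi_{a'\tens a}[\gamma((a'a)x(bb'),\xi)]
 =\gamma(x,(bb')\xi(a'a)).
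\end{align*}
Families of arrows $u:g(q,p)\to f^*(q,p)$ correspond, naturally in $g$, to
families of forms $\omega(x,y)=\gamma(x,u(y))$. The transposes of $u(bya)$
and of $b\,u(y)\,a$ are the two sides of \eqref{eq:pair}. Thus $u$ is a
modulation if and only if $\omega$ is a pairing, and Lemma~\ref{lem:pair}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $D=I^*$. By Lemma~\ref{lem:dual},
\[ \PP(h,D)\cong\Tr(I\tens h)\cong\Tr(h) \]
naturally in $h$; that is, $D$ represents $\Tr$. By the same lemma, $f^*$
then represents $\PP(f\tens-,D)$. This makes $(-)^*$ a functor, in such a way
that the bijections
\[ \PP(g,f^*)\cong\Tr(f\tens g)\cong\Tr(g\tens f)\cong\PP(f,g^*) \]
are natural in both variables. They exhibit $(-)^*:\PP\to\PP\op$ as left
adjoint to $(-)^*:\PP\op\to\PP$.

On each entry, the composite bijection transposes, applies $\Phi$, and
transposes again. Since $\Phi$ preserves and reflects perfect forms, the
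composite preserves and reflects invertibility of modulations. The unit and
counit of the adjunction correspond to identities, so they are invertible.
Hence $(-)^*$ is an equivalence, and $\PP$ is star-autonomous by
Remark~\ref{rem:standard}(ii).

Lemma~\ref{lem:rot} provides a rotation of $\Tr\cong\PP(-,D)$, which is
involutive if $\V$ is quasicyclic. By Lemma~\ref{lem:dict}, $\PP$ is
$\tens$-semicyclic, and in the latter case also quasicyclic and cyclic.
\end{proof}

\begin{rem}
The duals and the cyclicity isomorphism obtained here are those of
\cite{EM}. Putting $a=1$ in \eqref{eq:act} gives
$\gamma(x,b\xi)=\gamma(xb,\xi)$, their left action on $f^*$. Putting $b=1$
and applying $\Phi_x$ gives
$\gamma'(\varphi(\xi a),x)=\gamma'(\varphi(\xi),ax)$, their right action. We
may take $\prep{f}$ to have entries $\prep{(f(p,q))}$, with the action
transported from $f^*$ along $\varphi$. Since
$\Phi\gamma=\gamma'\circ(\varphi\tens\id)$, its universal pairing is then
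$\gamma'$, and the isomorphism $f^*\to\prep{f}$ corresponding to $\tPhi$ is
$\varphi$ on each entry.

Note also that the three lemmata never use that the variables $a$ and $b$
belong to the same $\V$-category. They hold, with the same proofs, for
profunctors $f:\mathbf{a}\nrightarrow\mathbf{b}$ and
$g:\mathbf{b}\nrightarrow\mathbf{a}$, whenever the relevant coends exist.
\end{rem}

\appendix
\section{A linearly distributive calculation}

The following identity, which also appears in the appendix of \cite{EM}, was
used in \eqref{eq:bind}.

\begin{lem} \label{lem:exchange}
Let $\beta$ be a form on $y\tens y'$, and $\alpha$ a form on $x'\tens x$, in
a linearly distributive category. Then
$\alpha\circ(\beta^{\triangleright}\tens\id)
=\beta\circ(\id\tens\alpha^{\triangleleft})$, as forms on
$y\tens(y'\parr x')\tens x$.
\end{lem}

\begin{proof}
Write $\kappa:u\tens(v\parr w)\to(u\tens v)\parr w$ and
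$\kappa':(u\parr v)\tens w\to u\parr(v\tens w)$ for the linear
distributions, and $\lambda,\rho$ for the unit constraints of $\parr$. Thus
$\beta^{\triangleright}=\lambda\circ(\beta\parr\id)\circ\kappa$ and
$\alpha^{\triangleleft}=\rho\circ(\id\parr\alpha)\circ\kappa'$. The unit
axioms $\lambda\tens\id=\lambda\circ\kappa'$ and
$\id\tens\rho=\rho\circ\kappa$, together with naturality, give
\begin{align*}
\alpha\circ(\beta^{\triangleright}\tens\id)
 &=\lambda_d\circ(\beta\parr\alpha)\circ\kappa'\circ(\kappa\tens\id),\\
\beta\circ(\id\tens\alpha^{\triangleleft})
 &=\rho_d\circ(\beta\parr\alpha)\circ\kappa\circ(\id\tens\kappa').
\end{align*}
Now $\lambda_d=\rho_d$, and
$\kappa'\circ(\kappa\tens\id)=\kappa\circ(\id\tens\kappa')$ is one of the
pentagon axioms of a linearly distributive category.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barr} M.~Barr, Nonsymmetric $*$-autonomous categories,
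\emph{Theoret. Comput. Sci.} 139 (1995), 115--130.

\bibitem{BKN} R.~Blute, R.~Kudzman-Blais and S.~Niefield, Constructing linear
bicategories, arXiv:2209.05693.

\bibitem{BLR} R.~Blute, F.~Lamarche and P.~Ruet, Entropic Hopf algebras and
models of non-commutative logic, \emph{Theory Appl. Categ.} 10 (2002),
424--460.

\bibitem{BD} M.~Boyarchenko and V.~Drinfeld, A duality formalism in the
spirit of Grothendieck and Verdier, arXiv:1108.6020.

\bibitem{CS} J.R.B.~Cockett and R.A.G.~Seely, Weakly distributive categories,
\emph{J. Pure Appl. Algebra} 114 (1997), 133--173.

\bibitem{Dem} M.~Demirdilek, Grothendieck--Verdier functors,
arXiv:2601.14812.

\bibitem{EM} J.M.~Egger and M.B.~McCurdy, On cyclic star-autonomous
categories, arXiv:1007.5099.

\bibitem{FSSW} J.~Fuchs, G.~Schaumann, C.~Schweigert and S.~Wood,
Grothendieck--Verdier duality in categories of bimodules and weak module
functors, arXiv:2306.17668.

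\bibitem{HKS} M.~Hassanzadeh, M.~Khalkhali and I.~Shapiro, Monoidal
categories, 2-traces, and cyclic cohomology, arXiv:1602.05441.

\bibitem{Kal} D.~Kaledin, Trace theories and localization, arXiv:1308.3743.

\bibitem{KS} I.~Kobyzev and I.~Shapiro, A categorical approach to cyclic
cohomology of quasi-Hopf algebras and Hopf algebroids, arXiv:1803.09194.

\bibitem{Pon} K.~Ponto, Fixed point theory and trace for bicategories,
arXiv:0807.1471.

\bibitem{Ros} K.I.~Rosenthal, $*$-autonomous categories of bimodules,
\emph{J. Pure Appl. Algebra} 97 (1994), 189--202.

\bibitem{Str} R.~Street, Enriched categories and cohomology,
\emph{Quaestiones Math.} 6 (1983), 265--283.

\end{thebibliography}
\end{document}
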